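# High-Dimensional Index Models on Deterministic Designs: Optimal Link Estimation and Marginal Inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the dimension of a single-index model is comparable to the sample size, existing guarantees for estimating the link require Gaussian covariates. This paper dispenses with a covariate distribution. The design may be any fixed matrix whose rows are nearly orthogonal and nearly equal in length, and the coefficients are generic, that is, isotropic Gaussian. We show that the link is consistently estimable on every such design with $p\le(1-c)n$. When the spectrum is bounded, we determine the minimax rate for each individual design. For an $m$-smooth link it is $\nu^{-m/2}$, where $\nu$ is an explicit function of the Gram matrix. We also construct coordinate-wise confidence intervals, whose variance contains a term that is absent for Gaussian designs. For log-concave models with discrete responses, we attain the Bayes risk of an oracle that knows the link. The results allow any fixed number of indices.

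## 1. Introduction

We observe $n$ pairs $(X_i,y_i)$. The covariates $X_i\in\mathbb R^p$ are deterministic, and the responses follow the index model
$$y_i\mid B\sim\mathsf P(\cdot\mid z_i)\ \text{ independently},\qquad z_i=B^\top X_i\in\mathbb R^r. \tag{1}$$
The coefficient matrix $B\in\mathbb R^{p\times r}$ and the channel $\mathsf P$ are unknown, and $r$ is fixed. For a given real function $\psi$ on the response space $\mathcal Y$, the *link* is
$$g(z)=\mathbb E[\psi(y)\mid z].$$
Two examples are:

- *Single-index models*: $r=1$ and $\psi(y)=y$. This covers binary choice, count and additive-noise regression with an unknown link.
- *Multinomial choice*: there are $r+1$ categories, $\psi$ is the indicator of one of them, and the law of the utility shocks is unknown.

Our main interest is the case where $p$ is comparable to $n$, so that $B$ cannot in general be estimated consistently. For Gaussian covariates, Sur and Candès (2019), Zhao et al. (2022) and Bellec (2022) developed inference in this regime. Sawaya, Uematsu and Imaizumi (2024) then estimated the link. They construct noisy copies of the indices and deconvolve, which gives the rate $(\log n)^{-m/2}$ under an additional independence hypothesis on the index errors. They leave non-Gaussian covariates and multiple indices open. Maleki et al. (2026) list the passage beyond Gaussian designs among the main open directions of the area.

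We ask three questions.

1. *On which designs can the link be estimated, and what is the optimal rate on a given design?*
2. *Is coordinate-wise inference possible without a model for the covariates?*
3. *Does ignorance of the link cost anything in estimating $B$?*

Our contributions are as follows.

- *Link estimation.* The link is consistently estimable on every design with nearly orthonormal rows and $p\le(1-c)n$, whatever its spectrum (Theorem 1).
- *Optimal rate.* On every such design with bounded spectrum, with no restriction $p<n$, the minimax rate is $\nu^{-m/2}$ for the quantity $\nu$ in (3) (Theorem 2). Thus uniformly consistent estimation is possible if and only if $\nu\to\infty$.
- *Marginal inference.* We prove asymptotic normality for individual coefficients, with an estimable variance (Theorem 4).
- *Efficiency.* For log-concave channels on a finite response space, a plug-in posterior mean attains the oracle Bayes risk (Theorem 5).

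The usual arguments rest on independent rows or on rotational invariance of the design, and neither is available here. We work instead with the Gaussian vector of indices. The upper bounds come from Poincaré inequalities, and the lower bound from the random paving theorem of Bourgain and Tzafriri.

### 1.1 Generic Coefficients on a Fixed Design

Unless stated otherwise, we assume that
$$B\text{ has independent }\mathcal N(0,1/p)\text{ entries}. \tag{2}$$
This is the random-effects model of statistical genetics. It also fixes the scale of the index. Under (2), the data depend on the design only through the Gram matrix $K=XX^\top/p$. Corollary 3 converts the upper bound into a statement about fixed coefficients.

Some genericity is unavoidable. If $X$ has entries $\pm1$ and $B$ is a coordinate vector, the link is only ever evaluated at two points.

Some near-orthogonality is unavoidable too. If $X/\sqrt p$ consists of two copies of an orthonormal basis and $y$ is binary, the law of the data depends on $g$ only through $\mathbb Eg(Z)$ and $\mathbb Eg(Z)^2$, where $Z\sim\mathcal N(0,1)$.

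Let $A$ be $K$ with its diagonal set to zero, and put $d_i=\sum_lA_{il}^2$. With $d_{(1)}\ge\dots\ge d_{(n)}$ denoting the ordered values, define
$$\nu=1\vee\max_{1\le N\le n}\frac{\log N}{\log(2+1/d_{(N)})}, \tag{3}$$
where a term with $d_{(N)}=0$ is zero. The number $d_i$ measures how much the other responses reveal about $z_i$. So $\nu$ weighs the number of predictable indices against their predictability.

### 1.2 Related Works

Diaconis and Freedman (1984) showed that most projections of a nearly orthonormal point cloud look Gaussian. Hall and Li (1993) and Leeb (2013) proved related results on conditional moments. These works motivate (2), but they do not estimate a link.

Proportional asymptotics for structured designs are available for linear models (Dudeja et al., 2022; Li and Sur, 2023). They are also available for generalized linear models with a known link and an orthogonally invariant design (Zhang et al., 2026). Barbier et al. (2019) computed the Bayes risk for a known channel and a design with independent entries.

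We take the plan of estimating the indices and then deconvolving from Sawaya et al. (2024). For optimality they refer to Fan and Truong (1993). That lower bound concerns an errors-in-variables experiment, so it does not by itself apply to (1), where the whole design is observed.

Our slope estimator is a form of the regression of Haseman and Elston (1972); see also Golan et al. (2014) and Chen et al. (2024). Cancelling an unknown error law in a ratio of Fourier transforms is an idea from the measurement error literature (Schennach, 2004). Lemma 8 is a conditional version of the second-order Poincaré argument of Chatterjee (2009).

### 1.3 Notation

We write $|\cdot|$ for the Euclidean norm, and $\|\cdot\|$, $\|\cdot\|_F$, $\|\cdot\|_*$ for the operator, Frobenius and nuclear norms. The entrywise product is $\circ$, and $(Y)_i$ is row $i$ of a matrix $Y$, written as a column. The vector $Z\sim\mathcal N(0,I_r)$ has density $\phi$, and $\Phi$ is the standard normal distribution function.

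Constants $c,C>0$ depend only on $r$ and the constants in the assumptions. Throughout, $n$ exceeds such a constant.

### 1.4 Organization

Section 2 defines the estimators and Section 3 states the results. Section 4 outlines the proofs, and Section 5 discusses what remains open. The Appendix gives complete proofs.

## 2. Statistical Estimation Procedure

The procedure uses a fixed bounded transformation $h:\mathcal Y\to\mathbb R^r$, such as $h(y)=y$ for binary responses. Write
$$\bar h(z)=\mathbb E[h(y)\mid z],\qquad M=\mathbb E[\bar h(Z)Z^\top],$$
and let $H\in\mathbb R^{n\times r}$ have rows $h(y_i)^\top$. The constants $\alpha$ and $L$ below are those of Section 3. No sample splitting is used.

### 2.1 Index Estimation

Put $J=\lceil2/\alpha\rceil$. Let $\Pi$ be the projection onto the orthogonal complement of the vectors $((K_{ii}-1)^j)_{i\le n}$, $0\le j\le J$. If all rows have equal length, $\Pi$ is ordinary centering.

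Let $Q$ be a symmetric weight matrix with zero diagonal, and put $s_i=(QA)_{ii}$. Define
$$\Xi=\frac{H^\top\Pi Q\Pi H}{\operatorname{tr}(QA)},\qquad W_i=\frac{\hat M^{-1}(Q\Pi H)_i}{s_i}.$$
Here $\hat M$ is the square root of $\Xi$ after its eigenvalues have been raised to at least $L^{-2}$.

We will show that $W_i$ is approximately $z_i$ plus independent noise. The law of this noise is unknown and varies with $i$.

### 2.2 Link Estimation

Choose a set $I$ of $N$ rows, and define
$$S_\psi(t)=\frac1N\sum_{i\in I}\psi(y_i)e^{\mathrm it^\top W_i},\qquad G_\psi(t)=e^{|t|^2/2}\,\mathbb E\big[\psi(y)e^{\mathrm it^\top Z}\big],$$
where $y\sim\mathsf P(\cdot\mid Z)$ in the second expression. The noise cancels in $S_\psi/S_1$, so this ratio estimates $G_\psi$.

For a level $\omega\ge1$, let $[\psi]$ be $\psi$ clipped to $[-\omega,\omega]$. Put $\hat G=S_{[\psi]}/S_1$ where $|S_1|\ge1/\omega$, and $\hat G=0$ elsewhere.

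When the indices are weakly predictable, $\hat G$ is accurate only at low frequencies, so we extrapolate. For an integer $k\ge1$ and $\varrho\in(0,1]$, let
$$T=\frac{\sqrt k}{20},\qquad u_j=\frac{\varrho j}k,\qquad\lambda_j=\prod_{l\ne j}\frac{1-u_l}{u_j-u_l}\qquad(0\le j,l\le k).$$
Fix a smooth even function $\chi:\mathbb R^r\to[0,1]$ that is supported in the unit ball and equals one near the origin. The link estimator is
$$\hat g(z)=\frac1{(2\pi)^r\phi(z)}\operatorname{Re}\int e^{-\mathrm it^\top z-|t|^2/2}\,\chi(t/T)\sum_{j=0}^k\lambda_j\hat G(u_jt)\,dt .$$

We use two tunings. Neither depends on the smoothness of $g$.

*Gram tuning.* Take $Q=A$, so that $s_i=d_i$. Let $I$ consist of the $N$ rows with the largest $d_i$, where $N$ attains the maximum in (3) unless stated otherwise. With $\tau=d_{(N)}$ and a sufficiently small constant $\gamma>0$, take
$$\omega=N^\gamma,\qquad k=\Big\lfloor\frac{\gamma^2\log N}{\log(2+1/\tau)}\Big\rfloor,\qquad\varrho=1\wedge\sqrt\tau .$$
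If $k=0$, put $\hat g=0$.

*Spectral tuning.* Take $Q$ to be the off-diagonal part of a spectral projector of $A$. The projector and the other parameters are specified in Appendix A.5.

### 2.3 Coefficient Estimation

Let $B_j\in\mathbb R^r$ be row $j$ of $B$, and let $x$ be column $j$ of $X/\sqrt p$. Choose a deterministic $w\in\mathbb R^n$ with $\Pi w=w$ and $w^\top x=1$, for instance $w=\Pi x/|\Pi x|^2$. For inference we use
$$\hat B_j=p^{-1/2}\hat M^{-1}H^\top w .$$

For efficient estimation with finite $\mathcal Y$, apply Section 2.2 to the indicator of each response value. This gives a preliminary estimate of $\mathsf P$. Let $\mathcal L$ be the class of channels defined in Section 3.3, and fix a metric for locally uniform convergence. Choose $\hat{\mathsf P}$ from a countable dense subset of $\mathcal L$ so that its distance to the preliminary estimate is within $1/n$ of the infimum.

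Let $\hat\pi$ be the posterior of $B$ under (2) and $\hat{\mathsf P}$, and let $\hat B^{\rm post}$ be its mean.

### 2.4 Inferential Parameter Estimation

Let $\Gamma_0=\operatorname{Cov}h(y)$ for $y\sim\mathsf P(\cdot\mid Z)$, and define
$$(\Gamma_2)_{ab}=\tfrac12\operatorname{tr}(\mathcal J_a\mathcal J_b),\qquad\mathcal J_a=\mathbb E[\bar h_a(Z)(ZZ^\top-I_r)].$$
Let $\hat\Gamma_0$ be the sample covariance of the $h(y_i)$. To obtain $\hat\Gamma_2$, replace each $\bar h_a$ by its link estimate, clipped to $[-L,L]$. The variance estimator is
$$\hat\Omega=(w^\top Aw-1)I_r+\hat M^{-1}\big\{|w|^2\,\hat\Gamma_0+w^\top(A\circ A)w\ \hat\Gamma_2\big\}\hat M^{-1}. \tag{4}$$

## 3. Main Theoretical Results

**Assumption 1 (Nearly orthonormal rows).** For some $\alpha\in(0,1/2]$,
$$\max_{i,l}|K_{il}-1\{i=l\}|\le\delta:=n^{-\alpha}.$$

This is a uniform, quantitative form of the Diaconis–Freedman conditions. It can be checked on the observed design.

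**Assumption 2 (Identification).** We have $|h|\le L$, the function $\bar h$ is $L$-Lipschitz, and $M$ is symmetric with $M\succeq I_r/L$.

For $r=1$, the last condition says that $h(y)$ is positively correlated with the index. Monotonicity is not needed. For $r>1$, invertibility of $M$ is the coverage condition of sliced inverse regression (Li, 1991), and symmetry fixes the rotation of $B$.

**Assumption 3 (Smooth link).** We have $\mathbb E\psi(y)^2\le L$ for $y\sim\mathsf P(\cdot\mid Z)$. For an integer $m\ge1$, the derivatives of $g$ of orders $0,\dots,m-1$ are bounded by $L_g$ and are $L_g$-Lipschitz on $\{|z|\le R_0+1\}$.

The next two assumptions are used only where they are named.

**Assumption 4 (Regular channel).** For all $z,z'$, the Hellinger distance between $\mathsf P(\cdot\mid z)$ and $\mathsf P(\cdot\mid z')$ is at most $Le^{L|z|}|z-z'|$.

**Assumption 5 (Bounded spectrum).** We have $\|K\|\le\Lambda$ for a constant $\Lambda\ge2$.

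Assumption 4 holds for logit, probit and Poisson regression. Assumption 5 is the deterministic form of the proportional regime. Together with Assumption 1, it gives $n\le2\Lambda p$, $\|A\|\le\Lambda$ and $d_i\le\Lambda^2$.

### 3.1 Consistency and Optimality of Link Estimation

Write $\operatorname{err}(\hat g)=\sup_{|z|\le R_0}|\hat g(z)-g(z)|$. The first result makes no assumption on the spectrum.

**Theorem 1.** *Suppose that Assumptions 1–4 hold, and let $\sigma=\|A\|_*/n>0$. With the spectral tuning,*
$$\mathbb E\operatorname{err}(\hat g)\le C\Big\{\frac{\log(8/\sigma)}{\log n}\Big\}^{m/(4J)} .$$
*In particular, $\hat g$ is consistent whenever $\sigma\ge n^{-o(1)}$, and hence whenever $\limsup p/n<1$.*

The last claim holds because $A$ has at least $n-p$ eigenvalues that are at most $-(1-\delta)$. The same fact gives $\sum_id_i\ge(n-p)/2$.

With a bounded spectrum we obtain the exact rate.

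**Theorem 2.** *Let $X$ be any design satisfying Assumptions 1 and 5.*

*(i) Under Assumptions 2 and 3, the Gram tuning gives*
$$\mathbb E\operatorname{err}(\hat g)\le C\nu^{-m/2}.$$

*(ii) Let $\mathcal Y=\{0,1\}^r$, $h(y)=y$ and $\psi(y)=y_1$. Let $L$ and $L_g$ exceed a constant depending on $(r,m)$. There are two channels satisfying Assumptions 2 and 3, with links strictly increasing in $z_1$, such that every estimator $\tilde g$ has*
$$\mathbb E|\tilde g(0)-g(0)|\ge c\,\nu^{-m/2}$$
*under at least one of them. One of the two is the probit channel.*

The lower bound holds on the given design, with no supremum over designs. The rate does not depend on the number of indices. The table gives some values of $\nu$.

| Design satisfying Assumptions 1 and 5 | Order of $\nu$ |
|---|---|
| Any design with $p\le(1-c)n$ | $\log n$ |
| Two mutually unbiased bases, such as the identity and Hadamard bases | $\log n$ |
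| Any design with $d_i\asymp n/p$ for all $i$ | $1\vee\{\log n/\log(2+p/n)\}$ |
| Orthogonal rows | $1$ |

Next we pass from (2) to fixed coefficients.

**Corollary 3.** *Suppose that Assumptions 1–5 hold and $\sum_id_i\ge c_0n$. Fix $\epsilon\in(0,1)$. Use the Gram tuning with $N=\#\{i:d_i\ge c_0/2\}$ and with $\gamma$ also small in terms of $\epsilon$. Then*
$$\mathbb E[\operatorname{err}(\hat g)\mid B]\le C(\log n)^{-m/2}$$
*for every $B$ outside an exceptional set, where $C$ also depends on $(c_0,\epsilon)$. That set has probability at most $3\exp(-n^{1-\epsilon})$, both under (2) and under the uniform law on $\{\|B\|_F^2=r\}$.*

For $r=1$ and standard Gaussian covariates, the law of $(K,y)$ is the same for all unit vectors $B$. The design conditions hold with probability tending to one when $p/n$ has a positive limit. So Corollary 3 also gives the rate of Sawaya et al. (2024) for every fixed unit vector, without their independence hypothesis.

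### 3.2 Marginal Asymptotic Normality of Coefficient Estimators

In the rest of this section the channel is fixed, $n\to\infty$, and the Gram tuning is used.

**Theorem 4.** *Suppose that Assumptions 1, 2, 4 and 5 hold and $\nu\to\infty$. Let $j=j(n)$ and $w=w(n)$ be as in Section 2.3, with $|w|=O(1)$ and $\max_i|w_i|\to0$. For every bounded sequence $b_n\in\mathbb R^r$, conditionally on $\sqrt p\,B_j=b_n$,*
$$\hat\Omega^{-1/2}\sqrt p\,(\hat B_j-B_j)\ \xrightarrow{d}\ \mathcal N(0,I_r).$$

**Application to statistical inference.** For $r=1$, the interval $\hat B_j\pm\Phi^{-1}(1-a/2)(\hat\Omega/p)^{1/2}$ has asymptotic coverage $1-a$. Taking $b_n=0$ gives a test of $B_j=0$. As in mixed-model association testing, the tested coefficient is fixed and the probability averages over the others.

**Remark.** The last term in (4) cannot be dropped. Let $n\asymp p$, and split the sample into two equal groups. Let one covariate be the $\pm1$ group label. Give each group independent $\pm\sqrt2$ entries on its own half of the other covariates, and zeros on the other half.

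For the group label and $w=x/|x|^2$, we have $w^\top(A\circ A)w\to1$ in probability. The index variances of the two groups differ by order $p^{-1/2}$, and the curvature of $\bar h$ turns this into a difference of means. Thus standard errors on structured designs involve the shape of the link as well as its average slope.

### 3.3 Efficiency

Let $\mathcal Y$ be finite. Let $\mathcal L$ be the class of channels satisfying Assumption 2 for which every $\ell_y=-\log\mathsf P(y\mid\cdot)$ is finite, convex and differentiable, with $|\nabla\ell_y(z)|\le Le^{L|z|}$. For suitable $L$, it contains the logit, probit and complementary log-log models.

**Theorem 5.** *Suppose that Assumptions 1 and 5 hold, $\nu\to\infty$ and $\mathsf P\in\mathcal L$. Let $\pi$ be the posterior of $B$ under the true channel, and let $\mathcal W_2$ be the Wasserstein distance for $\|\cdot\|_F$. Then $\mathbb E\,\mathcal W_2^2(\hat\pi,\pi)\to0$. Consequently*
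$$\mathbb E\|\hat B^{\rm post}-B\|_F^2=\inf_{\tilde B}\mathbb E\|\tilde B-B\|_F^2+o(1),$$
*where the infimum is over all estimators, including those that know $\mathsf P$.*

## 4. Proof Outline

**Upper bounds.** For $Q=A$, the derivative of $\mathbb E[(AH)_i\mid B]$ along $z_i$ is essentially $\sum_lA_{il}^2\nabla\bar h(z_l)$. This is a sum of many weakly correlated terms, so it is close to $d_iM$. Hence $W_i-z_i$ is nearly independent of $z_i$.

Under Assumption 5 this noise is also nearly Gaussian. That keeps $S_1$ away from zero up to frequency $\sqrt{k\tau}$. Extrapolating to frequency $\sqrt k$ costs a factor $(2+1/\tau)^{Ck}$, which $N$ rows can absorb when $k\le c\nu$.

Without Assumption 5, we locate a range of eigenvalues above which $A$ has comparatively little mass, and we build $Q$ from that range.

**Lower bound.** We perturb the probit link by a function orthogonal to all polynomials of degree below $k$. The perturbed channel can be viewed as acting only on a sparse random set of rows.

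By random paving, each index in that set keeps a Gaussian uncertainty even when the other indices in the set are revealed. This uncertainty damps the perturbation geometrically in $k$, and summing over rows produces $\nu$.

**Inference and efficiency.** Theorem 4 uses the same normal approximation, conditioned on $B_j$ in place of $z_i$. Theorem 5 combines Theorem 2 with a transport inequality.

## 5. Conclusion and Discussion

For generic coefficients, link estimation, marginal inference and efficient estimation need no model for the covariates. On nearly orthonormal designs with bounded spectrum, the single number $\nu$ determines how well the link can be estimated.

Several questions remain open. We do not claim that the rate in Theorem 1 is optimal. Assumption 2 excludes symmetric channels such as phase retrieval. Theorem 5 is limited to log-concave channels on a finite response space. We also do not treat general non-Gaussian laws for the coefficients.

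## Appendix A. Proofs of the Results

Put $\theta=\sqrt p\,B$, which is a standard Gaussian array. Write
$$\tilde h_i=h(y_i)-\mathbb Eh(y_i),\qquad\tilde H=H-\mathbb EH,\qquad\Delta=\Pi H-\tilde H,\qquad M_i=\mathbb E\nabla\bar h(z_i).$$
Define the idealized quantities
$$W_i^0=M^{-1}(Q\tilde H)_i/s_i,\qquad\Xi^0=\tilde H^\top Q\tilde H/\operatorname{tr}(QA),$$
and let $S^0_\psi$ be $S_\psi$ with $W_i^0$ in place of $W_i$.

A Lipschitz scalar function, applied to symmetric matrices, is Lipschitz in Frobenius norm. Hence
$$W_i-W_i^0=(\hat M^{-1}-M^{-1})MW_i^0+\frac{\hat M^{-1}(Q\Delta)_i}{s_i},\qquad\|\hat M^{-1}-M^{-1}\|\le C\big(1\wedge\|\Xi-M^2\|\big). \tag{5}$$

### A.1 Covariances and Fourier Inversion

**Lemma 6.** *Under Assumptions 1 and 2, the following hold.*

*(a) For square-integrable $f_i=f_i(z_i,y_i)$,*
$$\operatorname{Var}\sum_if_i\le2\|K\|\sum_i\operatorname{Var}f_i,\qquad|\operatorname{Corr}(f_i,f_l)|\le2\delta\quad(i\ne l).$$

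*(b) We have $M_i=M+O(\delta)$ and $\operatorname{Cov}\tilde h_i=\Gamma_0+O(\delta)$. For $i\ne l$,*
$$\mathbb E\tilde h_i\tilde h_l^\top=A_{il}M_iM_l^\top+A_{il}^2\{\Gamma_2+O(\delta)\}.$$

*(c) We have $\|\Pi\,\mathbb EH\|_F\le C/n$ and $\mathbb E\|\Delta\|_F^2\le C\|K\|$.*

*Proof.* Let $\bar K$ be the correlation matrix of $K$. Expand $\mathbb E[f_i\mid z_i]$ in orthonormal Hermite polynomials of $z_i/\sqrt{K_{ii}}$, with coefficients $f_{i,\beta}$, $\beta\in\mathbb N^r$. For $i\ne l$,
$$\operatorname{Cov}(f_i,f_l)=\sum_{\beta\ne0}f_{i,\beta}f_{l,\beta}\,\bar K_{il}^{\,\beta_1+\dots+\beta_r}.$$
By the Schur product theorem, every entrywise power of $\bar K$ has norm at most $\|\bar K\|\le2\|K\|$. The residuals $f_i-\mathbb E[f_i\mid z_i]$ are uncorrelated with each other and with all functions of $\theta$. This gives (a).

The mean and the Hermite coefficients of a bounded function of $\sqrt v\,Z$ are smooth in $v\in[1/2,2]$. Their derivatives of any fixed order are bounded, as one sees by differentiating the Gaussian density. Separating degrees one and two in the expansion gives (b).

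A Taylor expansion of $\mathbb Eh(y_i)$ in $K_{ii}-1$ to order $J$ gives $\|\Pi\,\mathbb EH\|_F\le C\sqrt n\,\delta^{J+1}\le C/n$. Finally, $\Delta=\Pi\,\mathbb EH-(I-\Pi)\tilde H$, and $I-\Pi$ has rank at most $J+1$. So (c) follows from (a). ∎

**Lemma 7.** *Suppose that Assumption 3 holds and $(6/\varrho)^k\le\omega^{1/2}$. Suppose also that there is a deterministic function $a(t)$ such that, for all $|t|\le\varrho T$ and all $\psi_0$ with $|\psi_0|\le1$,*
$$|a(t)|\ge2/\omega,\qquad\mathbb E|S_{\psi_0}(t)-a(t)G_{\psi_0}(t)|\le C\omega^{-3}. \tag{6}$$
*Define*
$$\mathcal E=\omega\sum_j|\lambda_j|\int_{|t|\le T}\Big\{|S_{[\psi]}-aG_{[\psi]}|+|G_{[\psi]}|\,|S_1-a|\Big\}(u_jt)\,\phi(t)\,dt .$$
*Then $\operatorname{err}(\hat g)\le Ck^{-m/2}+C\mathcal E$ and $\mathbb E\mathcal E\le C\omega^{-1/2}\le Ck^{-m/2}$.*

*Proof.* First replace $\sum_j\lambda_j\hat G(u_jt)$ by $G_\psi(t)$ in the definition of $\hat g$. The result is $\phi^{-1}$ times the convolution of $g\phi$ with a Schwartz kernel of bandwidth $1/T$. This kernel has integral one, and all its other moments vanish. Since $g\phi$ is integrable and locally $m$-smooth, Taylor's formula bounds the error on $\{|z|\le R_0\}$ by $CT^{-m}$.

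Next consider the extrapolation. The weights $\lambda_j$ reproduce the value at $1$ of every polynomial of degree at most $k$, and
$$\sum_j|\lambda_j|\le\sum_j\frac{(k/\varrho)^k}{j!\,(k-j)!}\le(2e/\varrho)^k .$$
The Hermite generating function gives $G_\psi(ut)=\sum_qu^qG_q(t)$, with $|G_q(t)|\le\sqrt L\,|t|^q/\sqrt{q!}$. For $q>k$ we have $|\sum_j\lambda_ju_j^q|\le(2e)^k$. Hence, for $|t|\le T$,
$$\Big|G_\psi(t)-\sum_j\lambda_jG_\psi(u_jt)\Big|\le C(2e)^k\sum_{q>k}(\sqrt e/20)^q\le C2^{-k}.$$

For $|t|\le T$ we also have $|G_{[\psi]}|\le Ce^{k/800}$ and $|G_\psi-G_{[\psi]}|\le Ce^{k/800}/\omega$. Since $2e\cdot e^{1/800}<6$, clipping contributes at most $C(6/\varrho)^k/\omega\le C\omega^{-1/2}$.

Finally,
$$|\hat G-G_{[\psi]}|\le\omega\big\{|S_{[\psi]}-aG_{[\psi]}|+|G_{[\psi]}|\,|S_1-a|\big\}.$$
This is immediate if $|S_1|\ge1/\omega$. Otherwise it holds because $\hat G=0$ and $|S_1-a|\ge1/\omega$. Applying (6) to $[\psi]/\omega$ and to $1$ gives $\mathbb E\mathcal E\le C(6/\varrho)^k/\omega\le C\omega^{-1/2}\le C6^{-k}$. ∎

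### A.2 A Conditional Normal Approximation

**Lemma 8.** *Suppose that Assumptions 1, 2 and 5 hold. Let $F=\sum_jb_j^\top\tilde h_j$, where the $b_j\in\mathbb R^r$ are deterministic, $\sum_j|b_j|^2\le R^2$ with $R\ge1$, and $\max_j|b_j|\le\eta$. Let $\xi$ be a standard Gaussian vector of dimension at most $2r$ that is linear in $\theta$, and put $v=\mathbb E[\xi F]$. Then*
$$\Big\|\mathbb E[e^{\mathrm iF}\mid\xi]-\exp\big\{\mathrm iv^\top\xi-\tfrac12(\mathbb EF^2-|v|^2)\big\}\Big\|_{L^2}\le CR^2\sqrt\eta .$$

*Proof.* Bessel's inequality gives $\mathbb EF^2\ge|v|^2$. Both terms therefore have modulus at most one, and we may assume $\eta\le1$.

*Step 1: Response noise.* Put $f(\theta)=\mathbb E[F\mid\theta]$ and $V=\operatorname{Var}(F\mid\theta)$. Expanding each conditional characteristic function to third order gives
$$|\mathbb E[e^{\mathrm iF}\mid\theta]-e^{\mathrm if-V/2}|\le C\sum_j|b_j|^3\le CR^2\eta .$$
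Lemma 6(a) gives $\|V-\mathbb EV\|_{L^2}\le CR\eta$. Also $\mathbb EF^2=\mathbb Ef^2+\mathbb EV$.

*Step 2: Smoothing.* Convolve $\bar h$ with $\mathcal N(0,\eta I_r)$. This changes it uniformly by at most $C\sqrt\eta$, keeps it $L$-Lipschitz, and bounds its second derivatives by $C/\sqrt\eta$. Let $f_*$ be the corresponding centered version of $f$. Lemma 6(a), the chain rule and $\|K\|\le\Lambda$ give
$$\|f-f_*\|_{L^2}\le CR\sqrt\eta,\qquad|\nabla f_*|\le CR,\qquad\|\nabla^2f_*\|\le C\sqrt\eta .$$

*Step 3: Separating $\xi$.* Write $\theta=(\xi,\zeta)$ in orthonormal coordinates. Put $f_0(\zeta)=\mathbb E[f_*\mid\zeta]$ and $v_*=\mathbb E\nabla_\xi f_*=\mathbb E[\xi f_*]$. Apply the Gaussian Poincaré inequality first in $\xi$ and then in $\theta$:
$$\mathbb E(f_*-f_0-v_*^\top\xi)^2\le\mathbb E|\nabla_\xi f_*-v_*|^2\le C\eta .$$
Since $|v-v_*|\le CR\sqrt\eta$, it follows that
$$\|f-f_0-v^\top\xi\|_{L^2}\le CR\sqrt\eta,\qquad\mathbb Ef^2=\mathbb Ef_0^2+|v|^2+O(R^2\sqrt\eta).$$

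*Step 4: Normality of $f_0$.* The function $f_0$ inherits the derivative bounds of $f_*$. With $\zeta'$ an independent copy of $\zeta$, define
$$\mathcal T(\zeta)=\int_0^1\nabla f_0(\zeta)^\top\,\mathbb E_{\zeta'}\nabla f_0\big(u\zeta+\sqrt{1-u^2}\,\zeta'\big)\,du .$$
The Gaussian covariance identity gives $\mathbb E\mathcal T=\mathbb Ef_0^2$ and
$$\frac d{ds}\mathbb Ee^{\mathrm isf_0}=-s\,\mathbb E[\mathcal Te^{\mathrm isf_0}].$$
The function $\mathcal T$ is $CR\sqrt\eta$-Lipschitz, so $\operatorname{Var}\mathcal T\le CR^2\eta$. Solving the differential equation on $[0,1]$ gives $|\mathbb Ee^{\mathrm if_0}-e^{-\mathbb Ef_0^2/2}|\le CR\sqrt\eta$.

By Steps 1–3, $\mathbb E[e^{\mathrm iF}\mid\theta]$ is within $CR^2\sqrt\eta$ of $\exp\{\mathrm if_0+\mathrm iv^\top\xi-\mathbb EV/2\}$ in $L^2$. Conditioning on $\xi$ and using Step 4 completes the proof. ∎

### A.3 Proof of Theorem 2(i)

If $k=0$, then $\nu\le\gamma^{-2}$ and the claim is trivial. Let $k\ge1$. The argument below is valid for any choice of $N$.

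The tuning gives
$$(2+1/\tau)^k\le\omega^\gamma .$$
Hence $k\le\omega$ and $1/\tau\le\omega$. For $\gamma\le1/8$, it also gives $(6/\varrho)^k\le\omega^{4\gamma}\le\omega^{1/2}$. It remains to verify (6). Fix $|t|\le\varrho T\le\sqrt{k\tau}$ and $|\psi_0|\le1$.

*Step 1: The slope.* Put $D=\|A\|_F^2\ge N\tau\ge1$. Lemma 6(b) gives $\mathbb E\Xi^0=M^2+O(\delta)$.

Write $\tilde H=Y+E$, where $Y=\mathbb E[\tilde H\mid\theta]$. By Lemma 6(a), both $\mathbb E\|AY\|_F^2$ and $\mathbb E\|A\tilde H\|_F^2$ are at most $CD$. We bound the three parts of $\tilde H^\top A\tilde H$.

- Each entry of $Y^\top AY$ has $\theta$-gradient of norm at most $C\|AY\|_F$. By the Poincaré inequality, its variance is at most $CD$.
- Given $\theta$, the rows of $E$ are independent, centered and bounded. So $\mathbb E\|Y^\top AE\|_F^2\le CD$.
- Since $A$ has zero diagonal, also $\mathbb E\|E^\top AE\|_F^2\le CD$.

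Moreover, $D\|\Xi-\Xi^0\|\le2\|\Delta\|_F\|A\tilde H\|_F+\Lambda\|\Delta\|_F^2$. With Lemma 6(c), we obtain
$$\mathbb E\|\Xi-M^2\|\le C(\delta+D^{-1/2}). \tag{7}$$
For $i\in I$ we have $\mathbb E|W_i^0|^2\le C/\tau$. So (5), (7) and the Cauchy–Schwarz inequality give
$$\mathbb E|S_{\psi_0}(t)-S^0_{\psi_0}(t)|\le\frac{|t|}N\sum_{i\in I}\mathbb E|W_i-W_i^0|\le C\omega^C(\delta^{1/2}+N^{-1/4}). \tag{8}$$

*Step 2: Covariances.* For $i\in I$, write
$$F_i=t^\top W_i^0=\sum_jb_{ij}^\top\tilde h_j,\qquad b_{ij}=A_{ij}M^{-1}t/d_i .$$
Then $\sum_j|b_{ij}|^2\le Ck$ and $|b_{ij}|\le C\omega\delta$. Gaussian integration by parts gives $\mathbb E[z_lF_i]=\sum_jK_{lj}M_j^\top b_{ij}$. Therefore
$$\mathbb E[z_iF_i]=t+O(\delta|t|),\qquad\sum_l|\mathbb E[z_lF_i]|^2\le Ck .$$

By Lemma 6(a), $\mathbb EF_i^2\le Ck$, and the covariance matrix of $(F_l)_{l\in I}$ has norm at most $C|t|^2/\tau^2$. Thus $\sum_{l\in I}(\mathbb EF_iF_l)^2\le C\omega^3$. Setting
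$$\epsilon_{il}=|\mathbb E[z_lF_i]|+|\mathbb E[z_iF_l]|+|\mathbb EF_iF_l|,$$
we conclude that $N^{-2}\sum_{i\ne l}\epsilon_{il}\le C\omega^2N^{-1/2}$, where the sum runs over $I$.

*Step 3: One and two rows.* Put
$$\mathcal F=e^{-|t|^2/2}G_{\psi_0}(t),\qquad a_i=\exp\{-\tfrac12(\mathbb EF_i^2-|t|^2)_+\}.$$
We claim that, for $i\ne l$ in $I$,
$$\mathbb E\big[\psi_0(y_i)\psi_0(y_l)e^{\mathrm i(F_i-F_l)}\big]=a_ia_l|\mathcal F|^2+O\big(\omega^C(\sqrt\delta+\epsilon_{il})\big). \tag{9}$$

The terms $j\in\{i,l\}$ contribute $O(\omega\delta)$ to $F=F_i-F_l$. Remove them, replace $\psi_0(y_i)\psi_0(y_l)$ by its conditional mean given $(z_i,z_l)$, and restore them. This costs $O(\omega\delta)$.

The vector $(z_i,z_l)$ has covariance $I_{2r}+O(\delta)$. Apply Lemma 8 with $\xi$ its symmetrically whitened version. By Step 2,
$$v=(t,-t)+O(\omega\delta+\epsilon_{il}).$$
Bessel's inequality gives $\mathbb EF_i^2\ge(1-C\delta)|t|^2$. Hence
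$$\exp\{-\tfrac12(\mathbb EF^2-|v|^2)\}=a_ia_l+O\big(\omega^C(\delta+\epsilon_{il})\big).$$
Finally, the law of $(z_i,z_l)$ is within $C\delta$ of $\mathcal N(0,I_{2r})$ in total variation. This proves (9).

The same argument with one row gives $\mathbb E[\psi_0(y_i)e^{\mathrm iF_i}]=a_i\mathcal F+O(\omega^C\sqrt\delta)$.

*Step 4: Conclusion.* Put $a(t)=e^{-|t|^2/2}N^{-1}\sum_{i\in I}a_i$. For small $\gamma$,
$$a(t)\ge e^{-Ck}\ge\omega^{-C\gamma}\ge2/\omega .$$
Expanding the square and using Steps 2 and 3 gives
$$\mathbb E|S^0_{\psi_0}(t)-a(t)G_{\psi_0}(t)|^2\le C\omega^C(\sqrt\delta+N^{-1/2}).$$
Since $\delta\le N^{-\alpha}$, this and (8) bound the expectation in (6) by $C\omega^CN^{-\alpha/4}$. That is at most $C\omega^{-3}$ when $\gamma$ is small in terms of $(\alpha,\Lambda,L,r)$.

Lemma 7 now gives $\mathbb E\operatorname{err}(\hat g)\le Ck^{-m/2}$. For the maximizing $N$, we have $k\ge\gamma^2\nu/2$. ∎

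### A.4 Proof of Theorem 2(ii)

Under both channels the $r$ bits are conditionally independent, and bit $a\ge2$ has success probability $\Phi(z_a)$. The first bit depends only on $z_1$. The first bits are then independent of all the others, so we may take $r=1$.

We use the following theorem of Bourgain and Tzafriri (1991), as formulated in the main theorem of Tropp (2008, Section 3).

> For each $\varepsilon\in(0,1)$ there is $\varpi\in(0,1]$ such that the following holds for all large $n$. Let $A_0$ be an $n\times n$ matrix of norm one whose entries are at most $(\log n)^{-2}$ in modulus. If $S$ contains each index independently with probability $\varpi$, then $\mathbb E\|(A_0)_{SS}\|\le\varepsilon$.

When $\|A\|>1/4$, apply it to $A/\|A\|$ with $\varepsilon=1/(16\Lambda)$. In all cases we get $\varpi=\varpi(\Lambda)$ such that $\|A_{SS}\|\le1/4$ with probability at least $3/4$. Call such a set $S$ *good*. For a good set, $K_{SS}\succeq I/2$.

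*Step 1: The two links.* Let $k\ge2$ be even, and let $\mathcal H_k$ be the $k$th orthonormal Hermite function on $\mathbb R$. We use the classical facts (Szegő, 1975)
$$|\mathcal H_k(x)|\le C(k+1)^{-1/4}(1+|x|)^{1/2},\qquad|\mathcal H_k(0)|\ge ck^{-1/4},$$
$$\mathcal H_k'=\sqrt{k/2}\,\mathcal H_{k-1}-\sqrt{(k+1)/2}\,\mathcal H_{k+1}.$$
The upper bound and the recurrence hold for every degree. Put
$$f_k(z)=k^{1/4}\mathcal H_k(2z)e^{-3z^2/2}.$$
Then $|f_k(0)|\ge c$, and $|f_k^{(j)}(z)|\le Ck^{j/2}e^{-z^2}$ for $j\le m$.

By Rodrigues' formula, $f_k\phi$ is a multiple of $(d/dz)^ke^{-4z^2}$. So $f_k$ is orthogonal in $L^2(\phi)$ to all polynomials of degree below $k$.

For a small constant $\eta>0$, the function $g_*=\Phi+\eta k^{-m/2}f_k$ is strictly increasing with values in $(0,1)$. Take
$$g_0=\Phi,\qquad g_1=(1-\varpi)\Phi+\varpi g_* .$$
Both links satisfy Assumptions 2 and 3, with the same $M$. Also $|g_1(0)-g_0(0)|\ge ck^{-m/2}$.

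*Step 2: Changing one row at a time.* Data with link $g_1$ can be generated by drawing $S$, and then using $g_*$ on $S$ and $\Phi$ elsewhere. Fix a good $S$, and change its rows from $\Phi$ to $g_*$ one at a time. The change at row $i$ moves the law of $y$ in total variation by
$$\eta k^{-m/2}\,\mathbb E\big|\mathbb E[f_k(z_i)\mid y_{-i}]\big| .$$

Let $U_l=z_l$ for $l\in S$. For $l\notin S$, let $U_l$ be $z_l$ plus independent $\mathcal N(0,1)$ noise, and realize $y_l$ as $1\{U_l>0\}$. At every stage, $y_{-i}$ is a function of $U_{-i}$ and independent randomness. So the change is at most $\eta\,\mathbb E|\mathbb E[f_k(z_i)\mid U_{-i}]|$.

*Step 3: Remaining uncertainty.* The covariance of $U$ is $\Sigma=K+\operatorname{diag}(1_{S^c})$. For every $v\in\mathbb R^n$,
$$\tfrac12|v_S|^2\le v_S^\top K_{SS}v_S\le2v^\top Kv+2\Lambda|v_{S^c}|^2 .$$
Hence $\Sigma\succeq I/(5\Lambda)$. For $i\in S$, the conditional variance $v_i=\operatorname{Var}(z_i\mid U_{-i})$ therefore satisfies
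$$v_i\ge1/(5\Lambda),\qquad v_i\ge1-\delta-5\Lambda d_i. \tag{10}$$

Put $\rho_i=\max(1-v_i,4\delta)$ and $u(x)=\mathbb Ef_k(x+\sqrt{1-\rho_i}\,Z)$. By Jensen's inequality,
$$\mathbb E\big|\mathbb E[f_k(z_i)\mid U_{-i}]\big|\le\mathbb E|u(\zeta)|,\qquad\zeta\sim\mathcal N(0,\rho_i+K_{ii}-1).$$
Under $\mathcal N(0,\rho_i)$, Mehler's formula and the orthogonality in Step 1 bound the second moment of $u$ by $C\rho_i^k$.

The variance of $\zeta$ lies in $[3\rho_i/4,5\rho_i/4]$. So its density with respect to $\mathcal N(0,\rho_i)$ has second moment at most $2$. By the Cauchy–Schwarz inequality, $\mathbb E|u(\zeta)|\le C\rho_i^{k/2}$.

*Step 4: Summation.* Put $q_i=d_i/(1+2d_i)$. By (10), either $\rho_i=4\delta$ or
$$\rho_i\le\min\{1-1/(5\Lambda),\,Cq_i\}.$$
In the second case, $\rho_i^a\le q_i$ for a constant $a=a(\Lambda)$. By (3), the $N$th largest $q_i$ satisfies $q_{(N)}^\nu\le1/N$.

Let $k$ be the least even integer with $k\ge4a\nu+8/\alpha$. Then
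$$\sum_{i\in S}\rho_i^{k/2}\le\sum_{N\ge1}N^{-2}+n(4\delta)^{k/2}\le3 .$$
The laws of the data under $g_0$ and $g_1$ are thus within $1/4+C\eta\le1/2$ in total variation. Since $k\le C\nu$, Le Cam's two-point bound completes the proof. ∎

### A.5 Proofs of Theorem 1 and Corollary 3

Let $d_H$ denote the Hamming distance on $\mathcal Y^n$.

**Lemma 9.** *Suppose that Assumptions 1 and 4 hold, and that $|\Psi(y)-\Psi(y')|\le\{d_H(y,y')/n\}^{1/2}$ for all $y,y'$. Put $\bar\Psi(\theta)=\mathbb E[\Psi\mid\theta]$.*

*(a) There is a set $\Theta$ of probability at least $3/4$ such that, for $\theta\in\Theta$ and all $\theta'$,*
$$|\bar\Psi(\theta)-\bar\Psi(\theta')|\le C\big(\|K\|\,\|\theta-\theta'\|_F^2/n\big)^{1/4}.$$

*(b) We have $\mathbb E|\Psi-\mathbb E\Psi|\le C(\|K\|/n)^{1/4}$.*

*Proof.* Let $\Theta=\{\sum_ie^{2L|z_i|}\le Cn\}$ with $C$ large. Couple the responses under $\theta$ and $\theta'$ maximally, row by row. Assumption 4 and the Cauchy–Schwarz inequality give $\mathbb Ed_H\le C(n\|K\|)^{1/2}\|\theta-\theta'\|_F$. This proves (a).

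For (b), we may take $\Psi$ real. Let $\mu$ be a median of $\bar\Psi$. The sets $\Theta\cap\{\bar\Psi\le\mu\}$ and $\Theta\cap\{\bar\Psi\ge\mu\}$ have probability at least $1/4$. By Gaussian concentration, the expected distance from $\theta$ to each is at most $C$. So (a) gives $\mathbb E|\bar\Psi-\mu|\le C(\|K\|/n)^{1/4}$.

Given $\theta$, the expected Hamming distance to a set of probability at least $1/2$ is at most $C\sqrt n$, by the bounded differences inequality. The same median argument gives $\mathbb E|\Psi-\bar\Psi|\le Cn^{-1/4}$. ∎

**Proof of Theorem 1.** Assumption 1 gives $\|K\|\le2n\delta$ and $A\succeq-2I$. Since $A$ has zero diagonal, its positive and negative parts have the same diagonal. Its entries are at most $2$, so $\sigma\le4$.

*Step 1: The spectral tuning.* Put $\mu_0=0$ and $\mu_j=\delta^{-j/2}$ for $1\le j\le J$. Let $n\mathfrak m_j$ be the sum of the eigenvalues of $A$ above $\mu_j$, and put
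$$e_j=\log\frac4{\mathfrak m_j\vee\delta}.$$
Then $\log2\le e_0\le\log(8/\sigma)$ and $e_J\ge\alpha\log n$. Choose $j<J$ to maximize $\kappa=e_{j+1}/e_j$. It follows that
$$\kappa\ge\{\alpha\log n/\log(8/\sigma)\}^{1/J}.$$

If $\kappa$ is below a large constant, put $\hat g=0$; the claim is then trivial. Otherwise set $\tau=\mathfrak m_j$ and $\varepsilon=\mathfrak m_{j+1}\vee\delta$, so that $\varepsilon/4=(\tau/4)^\kappa$.

Let $P$ be the spectral projector of $A$ on $(\mu_j,\infty)$, and let $Q$ be its off-diagonal part. Then $\|Q\|\le1$. The numbers $s_i=(PA)_{ii}$ lie in $[0,2]$ and have average $\tau$. Take
$$I=\{i:s_i\ge\tau/2\},\qquad k=\lfloor\sqrt\kappa\rfloor,\qquad\varrho=(\tau/4)^2/k,\qquad\omega=(4/\varepsilon)^{1/15}.$$
Then $N\ge n\tau/4$. For large $\kappa$,
$$(6/\varrho)^k=e^{k(\log6k+2e_j)}\le e^{\kappa e_j/30}=\omega^{1/2}.$$
By Lemma 7, it suffices to verify (6).

*Step 2: The derivative along an index.* Write $A=A'+A''$, where $A''$ is the spectral part above $\mu_{j+1}$. Then
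$$A''\succeq0,\qquad\operatorname{tr}A''\le n\varepsilon,\qquad A''_{ll}\le2 .$$
Also $\|A'\|_F^2\le4n\mu_{j+1}$ and $\|P\|_F^2\le2n/(1\vee\mu_j)$. Consequently
$$\sum_{i,l}|P_{il}A'_{il}|\le Cn\delta^{-1/4},\qquad(A'_{il})^2\le2\delta^2+4A''_{ii}. \tag{11}$$

Let $U_i=(Q\tilde H)_i$ and $f_i(\theta)=\mathbb E[U_i\mid\theta]$. Decompose $\theta$ into $z_i$ and an independent remainder, and differentiate with the remainder fixed. With $D_l=\nabla\bar h(z_l)-M_l$,
$$K_{ii}(\nabla_{z_i}f_i-s_iM)=\sum_lP_{il}A'_{il}D_l+\sum_lP_{il}A''_{il}D_l+\sum_lP_{il}A_{il}(M_l-M)+(1-K_{ii})s_iM .$$

For a diagonal matrix $E$ and a symmetric matrix $Y$, we have $\sum_i|(PEY)_{ii}|\le\|E\|\,\|Y\|_*$. Applied to each of the $r^2$ entries, this shows that the last three terms have average norm at most $C\varepsilon$ over $i\le n$.

By the correlation bound in Lemma 6(a), the first term has expected norm at most
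$$C\sqrt\delta\sum_l|P_{il}A'_{il}|+C\Big\{\sum_lP_{il}^2(A'_{il})^2\Big\}^{1/2}.$$
By (11), this has average at most $C(\delta^{1/4}+\sqrt\varepsilon)$. Therefore
$$\frac1n\sum_i\mathbb E\|\nabla_{z_i}f_i-s_iM\|\le C\varepsilon^{1/4}. \tag{12}$$

*Step 3: Approximate independence.* Fix $i$. Obtain $\theta'$ from $\theta$ by replacing $z_i$ with an independent copy $z_i'$. For $l\ne i$, draw $y_l'\sim\mathsf P(\cdot\mid z_l')$, maximally coupled with $y_l$ and independently across $l$. Let $U_i'$ be the corresponding version of $U_i$. Then
$$V_i=U_i'-s_iMz_i'\quad\text{is independent of }(z_i,y_i).$$

For $l\ne i$ we have $|z_l-z_l'|\le2\delta|z_i-z_i'|$, so Assumption 4 gives $\mathbb P(y_l\ne y_l')\le C\delta$. By conditional independence and $\sum_lP_{il}^2\le1$,
$$\mathbb E|U_i-U_i'-f_i(\theta)+f_i(\theta')|^2\le C\delta .$$
Now apply the Gaussian $L^1$ Poincaré inequality in $z_i$ to $f_i-s_iMz_i$. With (12), this gives
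$$\frac1n\sum_i\mathbb E|U_i-s_iMz_i-V_i|\le C\varepsilon^{1/4}. \tag{13}$$

*Step 4: Verification of (6).* Fix $|t|\le\varrho T\le1$ and $|\psi_0|\le1$. Put $a(t)=\mathbb ES_1^0(t)$.

Since $\|Q\tilde H\|_F\le C\sqrt n$, we always have $N^{-1}\sum_{i\in I}|W_i^0|\le C\tau^{-3/2}$. Hence $|1-a(t)|\le C/\sqrt k$. For large $\kappa$, this gives $|a(t)|\ge1/2\ge2/\omega$.

By (13) and the independence of $V_i$,
$$\mathbb ES^0_{\psi_0}(t)=a(t)G_{\psi_0}(t)+O(\tau^{-2}\varepsilon^{1/4}),$$
$$\mathbb E\Xi^0=\frac1{n\tau}\sum_i\mathbb E\,\tilde h_iU_i^\top=M^2+O(\tau^{-1}\varepsilon^{1/4}).$$
As functions of $y$, both $S^0_{\psi_0}(t)$ and $\Xi^0$ change by at most $C\tau^{-2}(d_H/n)^{1/2}$. By Lemma 9(b), their mean absolute deviations are at most $C\tau^{-2}\delta^{1/4}$.

Lemma 6(c) gives $\mathbb E\|\Delta\|_F\le C\sqrt{n\delta}$. Hence $\mathbb E\|\Xi-\Xi^0\|\le C\sqrt\delta/\tau$. Combining these bounds with (5),
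$$\mathbb E|S_{\psi_0}(t)-a(t)G_{\psi_0}(t)|\le C\tau^{-4}\varepsilon^{1/4}.$$
For $\kappa\ge80$, this is at most $C\varepsilon^{1/5}\le C\omega^{-3}$. Lemma 7 gives $\mathbb E\operatorname{err}(\hat g)\le C\kappa^{-m/4}$, which is the claim. ∎

**Proof of Corollary 3.** Since $d_i\le\Lambda^2$, we have $N\ge cn$, $\tau\ge c$ and $k\asymp\log n$. By Appendix A.3, the conclusion of Lemma 7 holds.

As functions of $y$, both $\hat M^{-1}$ and the vector $N^{-1/2}(W_i)_{i\in I}$ change by at most $C(d_H/n)^{1/2}$. So $\mathcal E$ changes by at most $C\omega^3(d_H/n)^{1/2}$.

By Markov's inequality, the set
$$\Theta_0=\Theta\cap\{\mathbb E[\mathcal E\mid\theta]\le4\mathbb E\mathcal E\}$$
has probability at least $1/2$. Put $u=n^{(1-\epsilon)/2}$. If $\theta$ is within $4u$ of $\Theta_0$ and $\gamma\le\epsilon/14$, Lemma 9(a) gives
$$\mathbb E[\mathcal E\mid\theta]\le C\omega^{-1/2}+C\omega^3n^{-\epsilon/4}\le C\omega^{-1/2}.$$
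The asserted risk bound therefore holds at every such $\theta$.

By Gaussian isoperimetry, $\theta$ is within $2u$ of $\Theta_0$ except with probability $e^{-u^2}$. Its radial projection onto the sphere of radius $\sqrt{pr}$ is uniform. That projection is within $2u$ of $\theta$ except with probability $2e^{-u^2}$. This proves both statements. ∎

### A.6 Proof of Theorem 4

*Step 1: The limit law.* Let $\Omega$ be (4) with the true $M$, $\Gamma_0$ and $\Gamma_2$. Fix $u\in\mathbb R^r$. Apply Lemma 8 to $F=u^\top\tilde H^\top w$ and $\xi=\sqrt p\,B_j$.

Gaussian integration by parts and $|x|^2\le\Lambda$ give
$$v=\sum_iw_ix_iM_i^\top u=Mu+O(\delta).$$
Lemma 6(b), with $\|A\|\le\Lambda$ and $\|A\circ A\|\le\Lambda^2$, gives
$$\mathbb EF^2-|v|^2=u^\top M\Omega Mu+O(\delta).$$
Since $\Pi w=w$, Lemma 6(c) gives $H^\top w=\tilde H^\top w+O(1/n)$. Thus
$$\mathbb E\big[e^{\mathrm iu^\top H^\top w}\mid\xi=b\big]-\exp\{\mathrm iu^\top Mb-\tfrac12u^\top M\Omega Mu\}\to0\quad\text{in }L^2(\phi(b)\,db). \tag{14}$$

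*Step 2: Nondegeneracy.* The matrix $\Omega$ is bounded. Up to $O(\delta)$,
$$M\Omega M=|w|^2(\Gamma_0-M^2-\Gamma_2)+(w^\top Kw-1)M^2+w^\top(K\circ K)w\ \Gamma_2 .$$
The last two terms are positive semidefinite, since $w^\top Kw\ge(w^\top x)^2=1$. Also $|w|^2\ge1/\Lambda$.

For $u\ne0$, the number $u^\top(\Gamma_0-M^2-\Gamma_2)u$ is the squared distance from $u^\top h(y)$ to its projection onto the polynomials in $Z$ of degree at most two. That projection is nonconstant because $Mu\ne0$, so it is unbounded. Since $h$ is bounded, the distance is positive. Hence the eigenvalues of $\Omega$ stay bounded away from zero.

*Step 3: The inferential parameters.* Since $\nu\to\infty$, we have $N\ge2^\nu\to\infty$ and $D\ge N\tau\ge N^{1-1/\nu}\to\infty$. So (7) shows that $\hat M$ is consistent. Lemma 6 shows that $\hat\Gamma_0$ is consistent.

Theorem 2(i) with $m=1$ shows that the estimate of $\bar h$ is consistent on every ball. Clipping and dominated convergence then show that $\hat\Gamma_2$ is consistent.

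*Step 4: Fixing the coefficient.* Let $\mathbb P_b$ be the law of $y$ given $\xi=b$. Changing $b$ to $b'$ moves $z_i$ by $x_i(b'-b)$. Squared Hellinger distance is subadditive over products. So, for $b,b'$ in a bounded set, Assumption 4 gives
$$\operatorname{TV}(\mathbb P_b,\mathbb P_{b'})\le C|b-b'|\Big\{\sum_ix_i^2\,\mathbb E[e^{2L|z_i|}\mid\xi=b]\Big\}^{1/2}\le C'|b-b'| .$$

The left side of (14) is therefore Lipschitz in $b$ on bounded sets, uniformly in $n$. The same is true of the conditional probability that an estimator in Step 3 errs by more than a given amount. These functions tend to zero in $L^1(\phi)$, so they tend to zero uniformly on bounded sets.

Lévy's continuity theorem and Slutsky's lemma, applied along subsequences on which $(b_n,\Omega)$ converges, complete the proof. ∎

### A.7 Proof of Theorem 5

Each $\mathsf P(y\mid\cdot)$ is locally Lipschitz. By Theorem 2(i), the preliminary estimate converges to $\mathsf P$ locally uniformly in probability. Since $\mathsf P\in\mathcal L$, the triangle inequality gives the same for $\hat{\mathsf P}$.

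Hence $\hat\ell_y=-\log\hat{\mathsf P}(y\mid\cdot)$ converges to $\ell_y$ in the same sense. For differentiable convex functions, this implies locally uniform convergence of the gradients (Rockafellar, 1970, Theorem 25.7).

We use the following consequence of Bakry and Émery (1985) and Otto and Villani (2000). If $\mu'$ has a log-concave density with respect to the standard Gaussian law, then
$$\mathcal W_2^2(\mu,\mu')\le\int\Big|\nabla\log\frac{d\mu}{d\mu'}\Big|^2d\mu .$$
Apply it in the variable $\theta$, with $\mu=\pi$ and $\mu'=\hat\pi$. Since $\pi$ is the true posterior, averaging over $y$ restores the joint law of $(\theta,y)$. Rescaling to $B$, we get
$$\mathbb E\,\mathcal W_2^2(\pi,\hat\pi)\le\frac\Lambda p\sum_i\mathbb E\big|\nabla\hat\ell_{y_i}(z_i)-\nabla\ell_{y_i}(z_i)\big|^2 .$$
Since $n\le2\Lambda p$, for every $R>0$ this is at most
$$2\Lambda^2\Big\{\mathbb E\max_y\sup_{|z|\le R}|\nabla\hat\ell_y(z)-\nabla\ell_y(z)|^2+4L^2\max_i\mathbb E\big[e^{2L|z_i|}1\{|z_i|>R\}\big]\Big\}.$$
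The first term tends to zero by bounded convergence. The second is small for large $R$, uniformly in $n$. Thus $\mathbb E\,\mathcal W_2^2(\pi,\hat\pi)\to0$.

Finally, the excess risk of $\hat B^{\rm post}$ equals $\mathbb E\|\hat B^{\rm post}-\mathbb E[B\mid y]\|_F^2$. This is at most $\mathbb E\,\mathcal W_2^2(\pi,\hat\pi)$. ∎

## References

Bakry, D. and Émery, M. (1985). Diffusions hypercontractives. *Séminaire de Probabilités XIX*.

Barbier, J., Krzakala, F., Macris, N., Miolane, L. and Zdeborová, L. (2019). Optimal errors and phase transitions in high-dimensional generalized linear models. *Proc. Natl. Acad. Sci.* 116.

Bellec, P. C. (2022). Observable adjustments in single-index models for regularized M-estimators. arXiv:2204.06990.

Bourgain, J. and Tzafriri, L. (1991). On a problem of Kadison and Singer. *J. Reine Angew. Math.* 420.

Chatterjee, S. (2009). Fluctuations of eigenvalues and second order Poincaré inequalities. *Probab. Theory Related Fields* 143.

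Chen, X., Liu, L. and Mukherjee, R. (2024). Method-of-moments inference for GLMs and doubly robust functionals under proportional asymptotics. arXiv:2408.06103.

Diaconis, P. and Freedman, D. (1984). Asymptotics of graphical projection pursuit. *Ann. Statist.* 12.

Dudeja, R., Sen, S. and Lu, Y. M. (2022). Spectral universality of regularized linear regression with nearly deterministic sensing matrices. arXiv:2208.02753.

Fan, J. and Truong, Y. K. (1993). Nonparametric regression with errors in variables. *Ann. Statist.* 21.

Golan, D., Lander, E. S. and Rosset, S. (2014). Measuring missing heritability: inferring the contribution of common variants. *Proc. Natl. Acad. Sci.* 111.

Hall, P. and Li, K.-C. (1993). On almost linearity of low dimensional projections from high dimensional data. *Ann. Statist.* 21.

Haseman, J. K. and Elston, R. C. (1972). The investigation of linkage between a quantitative trait and a marker locus. *Behavior Genetics* 2.

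Leeb, H. (2013). On the conditional distributions of low-dimensional projections from high-dimensional data. *Ann. Statist.* 41.

Li, K.-C. (1991). Sliced inverse regression for dimension reduction. *J. Amer. Statist. Assoc.* 86.

Li, Y. and Sur, P. (2023). Spectrum-aware debiasing. arXiv:2309.07810.

Maleki, A., Sen, S., Balakrishnan, S., et al. (2026). High-dimensional statistics: reflections on progress and open problems. arXiv:2605.05076.

Otto, F. and Villani, C. (2000). Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality. *J. Funct. Anal.* 173.

Rockafellar, R. T. (1970). *Convex Analysis*. Princeton University Press.

Sawaya, K., Uematsu, Y. and Imaizumi, M. (2024). High-dimensional single-index models: link estimation and marginal inference. arXiv:2404.17812.

Schennach, S. M. (2004). Nonparametric regression in the presence of measurement error. *Econometric Theory* 20.

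Sur, P. and Candès, E. J. (2019). A modern maximum-likelihood theory for high-dimensional logistic regression. *Proc. Natl. Acad. Sci.* 116.

Szegő, G. (1975). *Orthogonal Polynomials*, 4th ed. American Mathematical Society.

Tropp, J. A. (2008). The random paving property for uniformly bounded matrices. *Studia Math.* 185.

Zhang, Y., Ji, H. C., Venkataramanan, R. and Mondelli, M. (2026). Optimal estimation in orthogonally invariant generalized linear models: spectral initialization and approximate message passing. arXiv:2602.09240.

Zhao, Q., Sur, P. and Candès, E. J. (2022). The asymptotic distribution of the MLE in high-dimensional logistic models: arbitrary covariance. *Bernoulli* 28.
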